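\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\numberwithin{equation}{section}
\title{Sums of distinct divisors\\ and the multiplication table constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The integers \(n\) for which a given \(t\) is a sum of distinct divisors of \(n\) have a density \(d_t\). Erd\H os asked in 1970 whether \(d_t\sim c_1(\log t)^{-c_2}\) for some positive constants \(c_1,c_2\). We answer this in the negative by proving that
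\[
 d_t\asymp(\log t)^{-\delta}(\log\log t)^{-3/2},\qquad
 \delta=1-\frac{1+\log\log2}{\log2}=0.08607\ldots.
\]
Earlier lower bounds had order \(1/\log t\). The order is unchanged if every integer in \([t,Ct]\) must be such a sum, for any fixed \(C\). The proof uses a reciprocal identity for exchanges of prime factors, together with a local estimate for random subset sums of divisors.
\end{abstract}

\section{Introduction}

We say that \(n\) \emph{represents} \(t\) if \(t\) is a sum of distinct positive divisors of \(n\). Only divisors up to \(t\) can take part, so the integers representing \(t\) form a periodic set. Let \(d_t\) be its density. For example, \(n\) represents \(4\) exactly when \(3\) or \(4\) divides \(n\), and \(d_4=1/2\).

Erd\H os \cite[p.~130]{erdos} proved that \(d_t\) decays at least as fast as a power of \(\log t\). He asked whether
\begin{equation}\label{eq:erdos}
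 d_t\sim\frac{c_1}{(\log t)^{c_2}}\qquad(t\to\infty)
\end{equation}
for some \(c_1,c_2>0\). This is Problem~859 in the list \cite{bloom}. The known lower bound \(d_t\gg1/\log t\) comes from integers that represent all of \(1,\ldots,t\); see Pollack and Thompson \cite{pt} and the recent paper of Hughes \cite{hughes}. Upper bounds come from Ford's theorem on divisors in an interval \cite{ford} and have the exponent
\[
 \delta=1-\frac{1+\log\log2}{\log2}=0.08607\ldots
\]
of the multiplication table problem. These bounds leave open every exponent between \(\delta\) and \(1\).

\subsection*{Main results}

\begin{mainA}[The density for a prescribed total]
For all integers \(t\ge3\),
\[
 d_t\asymp\frac1{(\log t)^{\delta}(\log\log t)^{3/2}}.
\]
In particular, \eqref{eq:erdos} is false for every choice of \(c_1,c_2>0\).
\end{mainA}

We obtain Theorem~A by enclosing the property of representing \(t\) between a weaker property and a stronger one. Writing \(\log_2\) for the logarithm to base two, put
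\[
 \Xi(y)=(\log_2 2y)^{-\delta}(1+\log_2\log_2 2y)^{-3/2}\qquad(y\ge1).
\]
For \(t\ge3\) the quantity \(\Xi(t)\) has the order displayed in Theorem~A.

\begin{mainB}[Total size and full intervals]
Let \(t\ge3\) be an integer and fix \(C\ge1\).
\begin{enumerate}
\item[(i)] The integers \(n\) with \(\sum_{d\mid n,\ d\le t}d\ge t\) have density \(\ll\Xi(t)\).
\item[(ii)] The integers \(n\) that have a divisor in \((t/2,t]\) and represent every integer in \([t,Ct]\) have density \(\gg_C\Xi(t)\).
\end{enumerate}
\end{mainB}

Part~(ii) is the main contribution. Part~(i) can also be deduced from recent work of Ford, Gabdullin, and Pratt \cite{fgp}, and we include a short direct proof. Table~\ref{tab:orders} compares the densities involved.

\begin{table}[htbp]
\centering\small
\caption{Orders of five densities as \(t\to\infty\), with \(C\) fixed.}
\label{tab:orders}
\begin{tabular}{@{}lll@{}}
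\toprule
Condition on \(n\) & Order & Reference\\
\midrule
\(n\) represents every integer in \([1,t]\) & \(1/\log t\) & \cite[Theorem~1.1]{pt}\\
\(n\) represents every integer in \([t,Ct]\) & \(\Xi(t)\) & Theorem~B\\
\(n\) represents \(t\) & \(\Xi(t)\) & Theorem~A\\
the divisors of \(n\) up to \(t\) total at least \(t\) & \(\Xi(t)\) & Theorem~B\\
\(n\) has a divisor in \((t/2,t]\) & \(\Xi(t)\) & \cite{ford}\\
\bottomrule
\end{tabular}
\end{table}

The first and last rows give the following consequence of the two theorems.

\begin{corollary}\label{cor:proportions}
Among the integers with a divisor in \((t/2,t]\), the proportion that represent \(t\) is bounded away from zero. Among the integers that represent \(t\), the proportion that represent all of \(1,\ldots,t\) has order \((\log t)^{\delta-1}(\log\log t)^{3/2}\).
\end{corollary}

Thus an integer that represents \(t\) usually fails to represent some smaller number. A proof of the lower bound therefore cannot build up an interval of sums starting from \(1\).

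\subsection*{Outline of the proofs}

We start from the reciprocal exchange identity of Burnette \cite[Lemma~3.1]{burnette}. He shows that the number of totals attained by a list of cycle lengths, divided by the number of sublists, is the mean reciprocal number of equal exchanges. He estimates this quantity with a centered walk over dyadic blocks. The normalized support is also studied by Green and Sawhney \cite{gs}, and the barrier argument goes back to Ford \cite{ford} and to Eberhard, Ford, and Green \cite{efg}.

Section~\ref{sec:model} sets up a Poisson model for the prime factors. In Section~\ref{sec:exchange} we apply the identity to logarithms of primes. A truncated form gives Theorem~B(i). In the other direction it produces, with probability \(\gg\Xi(t)\), a divisor \(g\le t^{1/100}\) of \(n\) whose own divisors meet \(\gg\log t\) dyadic intervals.

Two further steps are needed to pass from products of primes to sums of divisors. First, for every modulus \(q\) in a wide range, we find \(\gg\log q\) divisors of \(g\) with no nontrivial equal exchange modulo \(q\). Second, in Section~\ref{sec:completion}, we dilate sets of divisors of \(g\) by a bounded number of large random primes. This costs a constant factor in probability. The bounds for exchanges then control the Fourier transform of a random subset sum on every arc, and show that the sum takes each value near \(t\). Section~\ref{sec:earlier} compares the results with earlier work.

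\section{Prime profiles in the Poisson model}\label{sec:model}

Let \(Z_{p,k}\), for primes \(p\) and integers \(k\ge1\), be independent Poisson variables with means \(1/(kp^k)\). The sum \(\sum_kkZ_{p,k}\) has generating function \((1-1/p)/(1-z/p)\), which is the limiting generating function of the exponent of \(p\) in a random integer. By the Chinese remainder theorem, a property that depends only on the divisors below a fixed bound has density equal to its probability for the formal product
\[
 n=H\prod_pp^{Z_{p,1}},\qquad H=\prod_p\prod_{k\ge2}p^{kZ_{p,k}}.
\]
We say that the \emph{profile} contains \(Z_{p,1}\) distinguishable \emph{copies} of \(p\). The factor \(H\) is independent of the profile. Since the divisor function \(\tau\) is submultiplicative,
\begin{equation}\label{eq:H}
 \E[\tau(H)H^{1/4}]\le\exp\Bigl(\sum_p\sum_{k\ge2}\frac{k+1}{k}p^{-3k/4}\Bigr)<\infty.
\end{equation}
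We use the Poisson insertion formula in its usual form: summing a nonnegative function of a copy and the remaining profile over all copies gives, in expectation, the sum over \(p\) of \(1/p\) times its expectation at \(p\) and the whole profile.

For \(v\ge1\), \emph{block} \(v\) is the set \(\mathcal P_v\) of primes with \(2^{v-1}\le\log_2p<2^v\). Let \(B_v\) count its copies. Let \(g_v\) be the product of all copies in blocks \(1,\ldots,v\), with \(g_v=1\) for \(v\le0\). Put \(\rho=\log2\). The estimates of Mertens and Chebyshev give
\begin{equation}\label{eq:mertens}
 \mu_v:=\E B_v=\rho+O(2^{-v}),\qquad
 \sum_{\substack{p\in\mathcal P_v\\ z<p\le4z}}\frac1p\ll2^{-v}\quad(z>0).
\end{equation}
Each block is nonempty, so \(\mu_v\asymp1\). To \emph{draw} a prime from a finite set means to choose it with probability proportional to \(1/p\). Given the counts \(B_v\), the copies are drawn independently from their blocks.

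Besides the prime number theorem, we need the Brun--Titchmarsh inequality \cite[Theorem~2]{mv}. It states that an interval of length \(y>q\) contains at most \(2y/(\varphi(q)\log(y/q))\) primes in any reduced class modulo \(q\).

Under the reference law \(\Pp_*\), the block counts are independent Poisson variables of mean one. Put \(S_i=\sum_{v\le i}(B_v-1)\). The definition of \(\delta\) says that \(\rho e^{1-\rho}=2^{-\delta}\). Hence the likelihood ratio of \(b\) independent Poisson counts of mean \(\rho\) with respect to \(\Pp_*\) is
\begin{equation}\label{eq:tilt}
 2^{-\delta b}\rho^{S_b}.
\end{equation}
The following bounds are classical; compare \cite[Lemma~4.8]{burnette}.

\begin{lemma}[Bridge estimates]\label{lem:walk}
For integers \(i,a\ge0\), let \(\Gamma_i(a)=\Pp_*(\min_{j\le i}S_j\ge-a,\ S_i=-a)\). Then \(\Gamma_i(0)\asymp(i+1)^{-3/2}\), and
\begin{align}
 \Pp_*\Bigl(\max_{j\le i}S_j\le0,\ S_i=-a\Bigr)=\Gamma_i(a)&\ll(a+1)(i+1)^{-3/2},\label{eq:down}\\
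 \Pp_*\Bigl(\min_{j\le i}S_j\ge0,\ S_i=a\Bigr)&\ll(a+1)^2(i+1)^{-3/2}.\label{eq:up}
\end{align}
\end{lemma}

\begin{proof}
Reversing the increments gives the equality in \eqref{eq:down}. Let \(T_a\) be the time of the first visit to \(-a\). The increments are integers not less than \(-1\), so the hitting time theorem \cite{hk} gives
\[
 e^{-1}\Gamma_i(a)=\Pp_*(T_{a+1}=i+1)=\frac{a+1}{i+1}\Pp_*(S_{i+1}=-a-1).
\]
Stirling's formula gives the claims about \(\Gamma_i\). By the central limit theorem, the \((a+1)^2\) increments after time \(i\) sum to at most \(-a-1\) with probability \(\gg1\). Together with the event in \eqref{eq:up}, this forces \(i<T_1\le i+(a+1)^2\). The latter event has probability \(\ll(a+1)^2(i+1)^{-3/2}\).
\end{proof}

\section{Exchanges of prime factors}\label{sec:exchange}

\subsection{The reciprocal identity for divisors}

Regard a positive integer \(g\) as a list of \(\Omega(g)\) copies of primes. A \emph{selection} is a subset of these copies. Its \emph{value} is their product \(d\), and its \emph{level} is \(\lfloor\log_2d\rfloor\). Let \(R_g(j)\) count selections of level \(j\). For \(r\ge1\), put
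\[
 \Sigma(g)=\{j:R_g(j)>0\},\qquad L_r(g)=\sum_j\min(1,R_g(j)/r).
\]
Thus \(L_1(g)=|\Sigma(g)|\) counts the dyadic intervals that contain a divisor of \(g\).

Choose a selection uniformly. Let \(V\) count the exchanges between it and its complement that preserve its level, including the empty exchange. Equivalently, \(V\) counts the selections of the same level. Let \(\kappa(g)\) be the probability that two independent uniform selections have equal levels.

\begin{lemma}[Truncated reciprocal identity]\label{lem:reciprocal}
We have \(L_r(g)=2^{\Omega(g)}\E[1/\max(V,r)]\). Consequently
\begin{equation}\label{eq:reciprocal}
 |\Sigma(g)|\ge1/\kappa(g),\qquad
 L_r(g)\le\bigl(2^{\Omega(g)}|\Sigma(g)|/r\bigr)^{1/2}.
\end{equation}
Moreover, for every prime \(p\) and positive integer \(g'\),
\begin{equation}\label{eq:adjoin}
 L_r(g)\le L_r(gp)\le3L_r(g),\qquad
 |\Sigma(gg')|\le2^{\Omega(g')+1}|\Sigma(g)|.
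\end{equation}
\end{lemma}

\begin{proof}
Level \(j\) is chosen with probability \(2^{-\Omega(g)}R_g(j)\), and then \(V=R_g(j)\). Summing over \(j\) gives the identity. Take \(r=1\) and use Jensen's inequality with \(\E V=2^{\Omega(g)}\kappa(g)\) for the first bound in \eqref{eq:reciprocal}. For the second, use \(\max(V,r)\ge(Vr)^{1/2}\) and \(\E V^{-1/2}\le(\E V^{-1})^{1/2}\).

Multiplication by a fixed \(d'\) raises a level by \(\lfloor\log_2d'\rfloor\) or by one more. This gives \eqref{eq:adjoin}, since \(x\mapsto\min(1,x)\) is increasing and subadditive.
\end{proof}

\subsection{The upper bound}

Let \(N(y)\) count the finite selections from the whole profile with value in \((y/2,y]\).

\begin{proposition}[Many divisors in one interval]\label{prop:many}
Uniformly for \(y,r\ge1\),
\[
 \E\min(1,N(y)/r)\ll r^{-1/2}\,\Xi(y).
\]
\end{proposition}

We first estimate \(L_r\), splitting the walk at its first maximum as in \cite[Lemma~4.18]{burnette}.

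\begin{lemma}\label{lem:Lr}
For \(b,r\ge1\), we have \(\E L_r(g_b)\ll r^{-1/2}2^{(1-\delta)b}(b+1)^{-3/2}\).
\end{lemma}

\begin{proof}
The profile is contained in one with all block means equal to \(\rho\), together with an independent Poisson family of total mean \(\sum_v\max(\mu_v-\rho,0)\ll1\). By \eqref{eq:adjoin}, the extra copies multiply the expectation by \(O(1)\). In view of \eqref{eq:tilt}, it suffices to prove
\begin{equation}\label{eq:Lr-goal}
 \E_*[\rho^{S_b}L_r(g_b)]\ll r^{-1/2}2^b(b+1)^{-3/2}.
\end{equation}
Let \(E_{i,u,a}\) be the event that \(S_0,\ldots,S_b\) first attains its maximum at time \(i\), with \(S_i=u\) and \(S_b=u-a\). Put \(W_i=1+\sum_{v\le i}2^{v-i}B_v\). Then \(|\Sigma(g_i)|\le1+\log_2g_i\le2^iW_i\). On \(E_{i,u,a}\), \eqref{eq:adjoin} gives \(|\Sigma(g_b)|\le2^{b+1-a}W_i\), and \(\Omega(g_b)=b+u-a\). By \eqref{eq:reciprocal},
\[
 \rho^{S_b}L_r(g_b)\le2r^{-1/2}2^b(\sqrt2\rho)^u(2\rho)^{-a}W_i.
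\]

The increments after time \(i\) contribute the probability \(\Gamma_{b-i}(a)\). The first \(i\) increments, read backwards, have positive partial sums and total \(u\). Weighting by \(B_v\), for \(v\le i\), amounts to adding one to \(B_v\). Before that addition, the partial sums must be nonnegative and total \(u-1\). Lemma~\ref{lem:walk} therefore gives
\[
 \E_*[W_i\ind_{E_{i,u,a}}]\ll\frac{(u+1)^2(a+1)}{(i+1)^{3/2}(b-i+1)^{3/2}}.
\]
The sums over \(u\) and \(a\) converge because \(\sqrt2\rho<0.99\) and \(2\rho>1\). Summing over \(i\) gives \eqref{eq:Lr-goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
If \(y<2\), then \(N(y)=1\). Suppose \(y\ge2\), so that every selection counted is nonempty. Remove from it one copy in its highest block. Subadditivity and Poisson insertion give
\[
 \E\min(1,N(y)/r)\le\sum_{2^{v-1}\le\log_2y}\ \sum_{p\in\mathcal P_v}\frac1p\,
 \E\min(1,N_v(y/p)/r),
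\]
where \(N_v(z)\) counts selections from \(g_v\) with value in \((z/2,z]\).

With \(j=\lfloor\log_2(y/p)\rfloor\), we have \(N_v(y/p)\le R_{g_v}(j)+R_{g_v}(j-1)\). Also \(N_v(y/p)=0\) unless \(1+2^v+\log_2g_v\ge\log_2y\). By \eqref{eq:mertens}, the sum over \(p\) is therefore
\[
 \ll\frac{\E[(2^v+\log_2g_v)L_r(g_v)]}{2^v\log_2y}.
\]
Another insertion and \eqref{eq:adjoin} show that
\[
 \E[L_r(g_v)\log_2g_v]=\sum_{w\le v}\sum_{p\in\mathcal P_w}\frac{\log_2p}{p}\,\E L_r(g_vp)\ll2^v\,\E L_r(g_v).
\]
Apply Lemma~\ref{lem:Lr} and sum over \(v\).
\end{proof}

\subsection{Profiles with many levels}

From now on \(t\) is large and \(X=\log_2t\). Given \(\eta,\alpha\in(0,1)\), call a positive integer \(g\) \emph{rich} if it has the following properties.
\begin{enumerate}
\item[(R1)] \(g\le t^{1/100}\) and \(\Omega(g)\le\log_2X\).
\item[(R2)] \(|\Sigma(g)|\ge\eta X\).
\item[(R3)] For every integer \(q\) with \(X^{1/10}\le q\le t^{1/50}\), some set of at least \(\alpha\log_2q\) divisors of \(g\) has all its subset sums distinct modulo \(q\).
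\end{enumerate}

\begin{proposition}[Rich profiles]\label{prop:rich}
There are absolute constants \(\eta,\alpha\in(0,1)\) such that, for every large \(t\), some \(b\) with \(2^b\le X/100\) satisfies \(\Pp(g_b\text{ is rich})\gg\Xi(t)\).
\end{proposition}

The next lemma gives (R1) and (R2). It follows \cite[Lemmas~4.19 and~4.20]{burnette}, with an upper barrier added for use in (R3). For a vector of counts \(\mathbf y=(y_1,\ldots,y_b)\), put \(U_i=\sum_{v>b-i}(y_v-1)\) for \(0\le i\le b\). Call \(\mathbf y\) \emph{admissible} if
\begin{equation}\label{eq:admissible}
 U_b=0,\qquad 0\le U_i\le C_0+i/10\quad(0\le i\le b),\qquad
 \sum_{i=0}^b2^{-U_i}\le C_0.
\end{equation}

\begin{lemma}[Admissible counts]\label{lem:admissible}
There are absolute constants \(C_0,C_1\ge1\) and \(0<\eta_0\le1\) with the following properties for all \(b\ge1\). The vector \((B_1,\ldots,B_b)\) is admissible with probability \(\gg2^{-\delta b}b^{-3/2}\). Conditional on any admissible value of this vector,
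\begin{equation}\label{eq:size}
 \log_2g_{b-i}\le C_1(i+1)2^{b-i}\qquad(i\ge0),
\end{equation}
and \(|\Sigma(g_b)|\ge\eta_0 2^b\) with probability at least \(1/2\).
\end{lemma}

\begin{proof}
\emph{The counts.} Under \(\Pp_*\), the walk \(U\) has the law of \(S\). The event \(G=\{\min_iU_i\ge0,\ U_b=0\}\) has probability \(\Gamma_b(0)\asymp b^{-3/2}\). Splitting at time \(i\) and using Lemma~\ref{lem:walk},
\[
 \Pp_*(G,\ U_i=a)\ll\frac{(a+1)^3}{(i+1)^{3/2}(b-i+1)^{3/2}}.
\]
Hence \(\E_*[\sum_i2^{-U_i}\mid G]\ll1\).

For the upper barrier use \(\Pp_*(G,U_i=a)\le\Pp_*(S_i=a)\Gamma_{b-i}(a)\). We have \(b+1\le(i+1)(b-i+1)\) and \(\E_*e^{S_i/20}\le e^{i/400}\), so
\[
 \Pp_*(U_i=a\mid G)\ll(i+1)^{3/2}(a+1)e^{i/400-a/20}.
\]
The sum of the right side over \(i\ge0\) and \(a>C_0+i/10\) tends to zero as \(C_0\to\infty\). For large \(C_0\), the admissible vectors therefore have reference probability at least \(\Pp_*(G)/2\).

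An admissible vector has \(\sum_{w\le v}y_w=v-U_{b-v}\le v\), with equality at \(v=b\). By \eqref{eq:mertens} and \eqref{eq:tilt}, the ratio of its true probability to its reference probability is
\[
 2^{-\delta b}\prod_{v\le b}e^{\rho-\mu_v}(\mu_v/\rho)^{y_v}
 =2^{-\delta b}\exp\Bigl(O\Bigl(\sum_vv2^{-v}\Bigr)\Bigr).
\]
This proves the first assertion. Since \(y_{b-k}=1+U_{k+1}-U_k\le C_0+k+2\), summing \(2^{b-k}y_{b-k}\) over \(i\le k<b\) gives \eqref{eq:size}.

\emph{The levels.} Fix admissible counts and choose two independent uniform selections before drawing the primes. They coincide with probability \(2^{-b}\). They agree above block \(v=b-i\) with probability \(2^{-i-U_i}\). If they differ in block \(v\), reveal all the primes except one differing copy in that block. Equality of levels confines the last prime to an interval of the form \((z,4z]\), which has probability \(O(2^{-v})\). Summing over the highest block in which they differ gives
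\[
 \E[\kappa(g_b)\mid\mathbf y]\ll2^{-b}\sum_{i=0}^b2^{-U_i}\le C_02^{-b}.
\]
Markov's inequality and \eqref{eq:reciprocal} finish the proof.
\end{proof}

\subsection{Exchanges modulo an integer}

Call a finite set \(A\) of positive integers \emph{lacunary} if the ratio of consecutive elements exceeds four. Its total is then at most \(\frac43\max A\). The sums of two different subsets differ by at least \(\frac23\min A\). Taking one divisor from each occupied level in a suitable class modulo three shows that
\begin{equation}\label{eq:lacunary}
 \text{\(g\) has a lacunary set of at least \(|\Sigma(g)|/3\) divisors.}
\end{equation}

A lacunary set with total below \(q\) has distinct subset sums modulo \(q\). However, \(g_b\) may have far fewer than \(\log q\) divisors below \(q\). We enlarge such a set by multiplying it by primes exceeding \(q^2\), each of which doubles its size. The next lemma bounds the chance of creating a congruence. It is a version for prime variables of the multilinear Schwartz--Zippel lemma for composite moduli; compare B\"unz and Fisch \cite{bf}.

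\begin{lemma}[Multilinear congruences]\label{lem:multilinear}
Let \(q\ge2\). Draw \(p_1,\ldots,p_h\) independently, each from a block \(v\) with \(2^{v-1}\ge2\log_2q\). Let \(\Phi\) be a nonzero integer polynomial of degree at most one in each of \(h\) variables, with coefficients of absolute value at most \(M\). Then
\[
 \Pp\bigl(q\mid\Phi(p_1,\ldots,p_h)\bigr)\le(M/q)^{1/2}\exp\bigl(O(h\sqrt{\log q})\bigr).
\]
\end{lemma}

\begin{proof}
Let \(p\) be one of the primes, so that \(p\ge q^2\), and let \(m'\mid q\). Apply Brun--Titchmarsh to each dyadic interval in the block. It shows that \(p\) lies in any given class modulo \(m'\) with probability \(\ll1/\varphi(m')\le q/(\varphi(q)m')\).

Fix integers \(x,x'\). Write a divisor of \(q\) as \(m=sm'\), where \(s=\gcd(m,x')\). The condition \(m\mid x+px'\) confines \(p\) to at most one class modulo \(m'\). Therefore
\begin{align*}
 \E\gcd(x+px',q)^{1/2}
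 &\le\sum_{m\mid q}m^{1/2}\,\Pp(m\mid x+px')
 \ll\frac q{\varphi(q)}\sum_{s\mid\gcd(x',q)}s^{1/2}\sum_{m'\mid q}(m')^{-1/2}\\
 &\le\gcd(x',q)^{1/2}\prod_{\ell\mid q}(1-\ell^{-1/2})^{-3},
\end{align*}
where \(\ell\) runs over primes. As \(q\) has at most \(\log_2q\) prime factors, \(\sum_{\ell\mid q}\ell^{-1/2}\ll\sqrt{\log q}\). The expectation is thus at most \(\Lambda\gcd(x',q)^{1/2}\), for some \(\Lambda\) with \(1\le\Lambda\le\exp(O(\sqrt{\log q}))\).

Write \(\Phi=\Phi_0+p_h\Phi_1\), with \(\Phi_0,\Phi_1\) polynomials in the other variables. If \(\Phi_1\) is the zero polynomial, pass to \(\Phi_0\). Otherwise average over \(p_h\) and pass to \(\Phi_1\), losing a factor \(\Lambda\). After \(h\) steps we reach a nonzero coefficient of \(\Phi\). Hence \(\E\gcd(\Phi,q)^{1/2}\le\Lambda^hM^{1/2}\), and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rich}]
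Choose \(b\) with \(C_12^b\le X/100<C_12^{b+1}\). Then \(2^{-\delta b}b^{-3/2}\asymp\Xi(t)\). Throughout the proof we condition on an admissible vector of counts. Property (R1) follows from \eqref{eq:size} and \(\Omega(g_b)=b\). The event \(E=\{|\Sigma(g_b)|\ge\eta_02^b\}\) has probability at least \(1/2\) and implies (R2) with \(\eta=\eta_0/(200C_1)\). It remains to show that (R3) fails on \(E\) with probability \(o(1)\).

\emph{A lacunary set below the modulus.} Fix \(q\) in the range of (R3) and put \(u=\log_2q\), which tends to infinity with \(t\). Let \(w\) be the least nonnegative integer with \(2^{b-w}<4u\). Since \(u<4C_12^b\), we have \(2^{b-w}\asymp u\). If \(w\ge1\), then \(2^{b-w}\ge2u\), so the top \(w\) blocks satisfy the hypothesis of Lemma~\ref{lem:multilinear}. They contain \(w+U_w\ge w\) copies.

Put \(i=\lceil21w/20\rceil+C_2\), where \(C_2\) is a large absolute integer. Since \((i+1)2^{-i}\ll2^{-20i/21}\), we can choose \(C_2\) so that \eqref{eq:size} gives
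\[
 g_{b-i}\le q^{1/10}.
\]
On \(E\), the bounds \eqref{eq:adjoin} and \eqref{eq:admissible} give
\[
 |\Sigma(g_{b-i})|\ge\eta_02^{-C_0-1}\,2^{b-11i/10}.
\]
This also holds when \(i>b\), since the left side is then one. We have \(\frac{11}{10}\cdot\frac{21}{20}<\frac76\). By \eqref{eq:lacunary}, on \(E\) the integer \(g_{b-i}\) has a lacunary set of at least \(cu2^{-w/6}\) divisors, where \(c>0\) is absolute.

Define
\[
 h=\min\bigl(\lfloor w/3\rfloor,\ \lfloor\log_2(u/100)\rfloor\bigr),\qquad
 k=\min\bigl(\lceil cu2^{-w/6}\rceil,\ \lfloor2^{-h}u/100\rfloor\bigr)\ge1.
\]
If either minimum equals its second entry, then \(k2^h\ge u/200\). Otherwise \(k2^h\ge cu/2\). With \(\alpha=\min(1/200,c/2)\), we obtain
\[
 \alpha u\le k2^h\le u/100.
\]

\emph{Doubling the set.} Let \(E_q\) be the event that \(g_{b-i}\) has a lacunary set of \(k\) divisors. It contains \(E\). Condition on the primes in the blocks through \(b-i\), suppose that \(E_q\) holds, and fix such a set \(A\). As \(i\ge w\), the copies in the top \(w\) blocks are still independent draws. Choose three disjoint \(h\)-tuples of these copies.

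For one tuple \((p_1,\ldots,p_h)\), consider the \(k2^h\) divisors of \(g_b\) given by
\[
 a\prod_{j\in I}p_j\qquad(a\in A,\ I\subseteq\{1,\ldots,h\}).
\]
If the sums of all subfamilies are distinct modulo \(q\), then these divisors are themselves distinct and (R3) holds at \(q\). Otherwise there are signs \(\epsilon_{a,I}\in\{0,\pm1\}\), not all zero, such that \(q\) divides
\[
 \Phi(p_1,\ldots,p_h)=\sum_I\Bigl(\sum_{a\in A}\epsilon_{a,I}\,a\Bigr)\prod_{j\in I}p_j.
\]
Since \(A\) is lacunary, \(\Phi\) is a nonzero polynomial with coefficients of absolute value at most \(2q^{1/10}\). There are at most \(3^{u/100}\le q^{0.016}\) choices of signs, and \(h\le\log_2u\). By Lemma~\ref{lem:multilinear}, the tuple fails with probability at most
\[
 \sqrt2\,q^{0.016-0.45}\exp\bigl(O(\sqrt u\log u)\bigr)\le q^{-2/5}
\]
for large \(t\). The three tuples are independent, so all fail with probability at most \(q^{-6/5}\). The sum of this bound over \(q\ge X^{1/10}\) is \(o(1)\).
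\end{proof}

\section{Completion by large primes}\label{sec:completion}

Fix \(\eta\) and \(\alpha\) as in Proposition~\ref{prop:rich}.

\begin{proposition}[Completing a rich integer]\label{prop:completion}
Fix \(C\ge1\). Let \(t\) be sufficiently large in terms of \(C\), and let \(g\) be rich. Let \(g'\) be the product of the copies in \((t^{4/5},t]\). With probability \(\gg_C1\), uniformly in \(g\), the integer \(gg'\) has a divisor in \((t/2,t]\) and represents every integer in \([t,Ct]\).
\end{proposition}

Put \(\gamma=\eta/24\), and fix an integer \(K\ge\max(6/\gamma,7/\alpha)\). These are absolute constants. Put \(Q=t^{1/50}\) and let \(D\) be the set of divisors of \(g\). By (R1), the total of \(D\) is at most \(g^2\le Q\).

\subsection{The choice of primes}\label{sec:choice}

By (R2) and \eqref{eq:lacunary}, \(D\) contains a lacunary sequence \(a_1<\cdots<a_s\) with \(s\ge\eta X/3\). Call an index \(k\) an \emph{anchor} if \(k>s/4\) and
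\begin{equation}\label{eq:anchor}
 a_{k-m}\ge2^{-m/\eta}a_k\qquad(0\le m<k).
\end{equation}
The following count is a discrete form of the rising sun lemma.

\begin{lemma}\label{lem:anchors}
There are at least \(s/4\) anchors.
\end{lemma}

\begin{proof}
Put \(\psi(k)=\log_2a_k-k/\eta\). Condition \eqref{eq:anchor} says that \(\psi(k)=\min_{j\le k}\psi(j)\). We have \(\psi(1)\ge-1/\eta\) and \(\psi(s)\le X/100-s/\eta\le-s/(2\eta)\). One step lowers \(\psi\) by at most \(1/\eta\). Hence at least \(1+\eta(\psi(1)-\psi(s))\ge s/2\) indices satisfy \eqref{eq:anchor}. At most \(s/4\) of them fail to exceed \(s/4\).
\end{proof}

For \(t^{19/20}\le z\le t/2\), put
\[
 \mathcal U(z)=\bigcup_{k\text{ an anchor}}(z/a_k,\,2z/a_k],\qquad
 \mathcal U'=\bigcup_{0.9X\le j\le0.95X}(2^j,2^{j+1}].
\]
Each is a disjoint union of \(\gg X\) dyadic intervals contained in \((t^{4/5},t]\). The sum of \(1/p\) over each is therefore \(\gg1\).

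Give every copy in \((t^{4/5},t]\) an independent uniform color from \(\{0,\ldots,2K+1\}\). The color classes are independent Poisson profiles with means \(1/((2K+2)p)\). With probability \(\gg1\), color \(0\) occurs in \(\mathcal U(t/2)\), each of the colors \(1,\ldots,K\) occurs in \(\mathcal U(t/(16K))\), and each of \(K+1,\ldots,2K\) occurs in \(\mathcal U'\). We reserve the last color for the end of the proof.

On this event, choose uniformly one such copy \(p_i\) of each color \(i\le2K\). Condition on the dyadic interval \((P_i,2P_i]\) of the union that contains it. The primes \(p_0,\ldots,p_{2K}\) are then independent draws from their intervals, and \(t^{9/10}\le P_i\le t/2\). There are anchors \(k_0,\ldots,k_K\) with
\[
 P_0a_{k_0}=t/2,\qquad P_ia_{k_i}=t/(16K)\quad(1\le i\le K).
\]
All estimates below are uniform in these intervals.

For a finite set \(A\), let \(\xi(A)\) be the sum of a uniform random subset. Put \(A_i=\{a_1,\ldots,a_{k_i}\}\) for \(1\le i\le K\), and \(A_i=D\) for \(K<i\le2K\). Using independent subsets, define
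\[
 Y'=\xi(D)+\sum_{i=1}^{2K}p_i\,\xi(A_i),\qquad Y=p_0a_{k_0}+Y'.
\]
For large \(t\),
\begin{equation}\label{eq:Ysize}
 0\le Y'\le Q+t/6+2Kt^{0.95}Q\le t/4.
\end{equation}
All the \(p_i\) exceed \(g\). If they are distinct, every possible value of \(Y\) is represented by \(gp_0\cdots p_{2K}\).

\subsection{Fourier estimates}

Write \(\ee(\theta)=e^{2\pi\mathrm i\theta}\), and let \(\|\theta\|\) be the distance to the nearest integer. Let \(x_A\) be the difference of two independent copies of \(\xi(A)\), which is the net change in a random exchange. Put
\[
 f_A(\theta)=\E\,\ee(x_A\theta)=\prod_{a\in A}\cos^2(\pi a\theta).
\]
Then \(0\le f_A\le f_{A'}\) for \(A'\subseteq A\). The conditional characteristic function \(F(\theta)=\E[\ee(Y\theta)\mid p_0,\ldots,p_{2K}]\) satisfies
\begin{equation}\label{eq:Psi}
 \Psi(\theta)^2:=\E|F(\theta)|^2=f_D(\theta)\prod_{i=1}^{2K}\E f_{A_i}(p_i\theta).
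\end{equation}
Call \(\theta\) \emph{major} if \(\theta=c/q+\beta\) with \(\gcd(c,q)=1\), \(1\le q\le Q\), and \(|\beta|\le t^{-17/20}\). Otherwise call it \emph{minor}. Since \(f_A\ge0\), averaging it over a prime requires only upper bounds for the number of primes.

\begin{lemma}[Averaging over one prime]\label{lem:average}
Let \(A\subseteq D\), and draw \(p\) from \((P,2P]\), where \(t^{9/10}\le P\le t\). For major \(\theta=c/q+\beta\),
\begin{equation}\label{eq:major}
 \E f_A(p\theta)\ll\frac q{\varphi(q)}
 \Bigl(\E\bigl[\ind_{\{q\mid x_A\}}\min(1,|P\beta x_A|^{-1})\bigr]+t^{-1/4}\Bigr).
\end{equation}
For minor \(\theta\),
\begin{equation}\label{eq:minor}
 \E f_A(p\theta)\ll(\log t)\bigl(\Pp(x_A=0)+t^{-1/20}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Each value of \(p\) has probability \(\ll(\log t)/P\). Suppose \(\theta\) is major, and divide \((P,2P]\) into intervals of a common length \(J\in[t^{1/2},2t^{1/2}]\). By Brun--Titchmarsh, \(p\) lies in a given interval and a given class \(r\) modulo \(q\) with probability \(\ll J/(\varphi(q)P)\). We have \(|f_A'|\le\pi Q\) and \(QJ|\beta|\ll t^{-1/4}\). Thus, for every real \(y\) in the same interval, \(f_A(p\theta)=f_A(rc/q+y\beta)+O(t^{-1/4})\). It follows that
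\[
 \E f_A(p\theta)\ll\frac1{\varphi(q)P}\sum_{r=1}^{q}\int_P^{2P}\bigl(f_A(rc/q+y\beta)+t^{-1/4}\bigr)\,dy.
\]
The sum of \(f_A(rc/q+y\beta)\) over \(r\) equals \(q\,\E[\ind_{\{q\mid x_A\}}\ee(x_Ay\beta)]\). Integration gives \eqref{eq:major}.

If \(\theta\) is minor, then \(\|x\theta\|>t^{-17/20}\) for all integers \(x\) with \(0<|x|\le Q\). Bound the average over primes by \(O((\log t)/P)\) times the sum of \(f_A(m\theta)\) over all integers \(m\in(P,2P]\). Each nonzero value of \(x_A\) gives a geometric sum of size at most \(t^{17/20}\). This proves \eqref{eq:minor}.
\end{proof}

\begin{lemma}[Decay of the characteristic function]\label{lem:decay}
For \(|\theta|\le t^{-17/20}\) we have \(\Psi(\theta)\ll(1+t|\theta|)^{-3}\). The integral of \(\Psi\) over the rest of \([-1/2,1/2]\) is \(o(1/t)\).
\end{lemma}

\begin{proof}
\emph{Minor points.} For \(i>K\), apply \eqref{eq:minor} to \(A=\{a_1,\ldots,a_s\}\). Here \(\Pp(x_A=0)=2^{-s}\le t^{-\eta/3}\). Each of these \(K\) factors in \eqref{eq:Psi} is \(\ll t^{-\gamma}\), so \(\Psi(\theta)\ll t^{-3}\).

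\emph{Decay in \(\beta\).} Let \(\theta=c/q+\beta\) be major, and put \(\lambda=1+t|\beta|\le t\) and \(m=\lfloor\gamma\log_2\lambda\rfloor\). Then \(m\le\eta X/24<s/4\). For \(1\le i\le K\), write \(k=k_i\) and take \(A=\{a_{k-m},\ldots,a_k\}\subseteq A_i\). We have \(\Pp(x_A=0)=2^{-m-1}\le\lambda^{-\gamma}\). If \(x_A\ne0\), then \eqref{eq:anchor} gives
\[
 |x_A|\ge\tfrac23a_{k-m}\ge\tfrac23\lambda^{-1/24}a_k.
\]
Since \(P_ia_k\asymp t\), in this case \(\min(1,|P_i\beta x_A|^{-1})\ll\lambda^{-23/24}\). By \eqref{eq:major}, the \(i\)th factor in \eqref{eq:Psi} is \(\ll(q/\varphi(q))\lambda^{-\gamma}\). The first \(K\) factors thus have product \(\ll(q/\varphi(q))^K\lambda^{-6}\). Taking \(q=1\) proves the first assertion.

\emph{Large denominators.} Suppose \(q\ge X^{1/10}\). The set \(A\) supplied by (R3) has \(\Pp(q\mid x_A)=2^{-|A|}\le q^{-\alpha}\). By \eqref{eq:major}, each factor with \(i>K\) is \(\ll(q/\varphi(q))q^{-\alpha}\). Since \(K\alpha\ge7\) and \((q/\varphi(q))^{2K}\ll q\), we obtain \(\Psi(\theta)\ll q^{-3}\lambda^{-3}\).

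\emph{Small denominators.} Suppose \(2\le q<X^{1/10}\), and choose a prime \(\ell\mid q\). By (R1) and (R2), the number of divisors of \(g\) prime to \(\ell\) is at least \(\tau(g)/(1+\Omega(g))\ge X^{9/10}\). Each such divisor \(d\) satisfies \(\|d\theta\|\ge1/q-g|\beta|\ge1/(2q)\). The inequality \(\cos^2(\pi z)\le\exp(-4\|z\|^2)\) gives \(f_D(\theta)\le\exp(-X^{7/10})\). Hence \(\Psi(\theta)\ll X^{-1}q^{-3}\lambda^{-3}\).

There are at most \(q\) arcs with denominator \(q\) modulo one, and \(\int\lambda^{-3}\,d\beta\ll1/t\). The arcs with \(q\ge2\) therefore contribute \(O(X^{-1/10}/t)\).
\end{proof}

\subsection{Attaining every total in an interval}

\begin{proof}[Proof of Proposition~\ref{prop:completion}]
Work under the conditioning of Section~\ref{sec:choice}. For integers \(m\), put
\[
 \Pi(m)=\Pp(Y=m\mid p_0,\ldots,p_{2K})=\int_{-1/2}^{1/2}F(\theta)\ee(-m\theta)\,d\theta.
\]
Minkowski's inequality and Lemma~\ref{lem:decay} give
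\begin{equation}\label{eq:second}
 \bigl(\E\,\Pi(t)^2\bigr)^{1/2}\le\int_{-1/2}^{1/2}\Psi(\theta)\,d\theta\ll1/t.
\end{equation}
Let \(0<\epsilon\le1/2\) be a constant to be chosen, and take \(t\) large in terms of \(\epsilon\). The same lemma shows that
\begin{equation}\label{eq:W}
 W=\int_{-1/2}^{1/2}|F(\theta)|\min(1,\epsilon t|\theta|)\,d\theta
 \qquad\text{satisfies}\qquad \E W\ll\epsilon/t.
\end{equation}
The implied constants in \eqref{eq:second} and \eqref{eq:W} do not depend on \(\epsilon\).

\emph{The first moment.} Insert the weight \(\max(0,1-\epsilon t|\theta|)\) in the integral for \(\Pi(t)\), and call the result \(\Pi_0\). Then \(|\Pi(t)-\Pi_0|\le W\). With \(\operatorname{sinc}z=\sin(\pi z)/(\pi z)\), the Fej\'er integral gives
\[
 \E\,\Pi_0=\frac1{\epsilon t}\,\E\operatorname{sinc}^2\Bigl(\frac{Y-t}{\epsilon t}\Bigr)
 \ge\frac4{\pi^2\epsilon t}\,\Pp(|Y-t|\le\epsilon t/2).
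\]
The prime \(p_0\) is independent of \(Y'\). By \eqref{eq:Ysize}, the interval \((t-Y'-\epsilon t/2,\,t-Y']\) lies in \((t/2,t]\). By the prime number theorem, it contains \(p_0a_{k_0}\) with conditional probability \(\gg\epsilon\). Hence \(\E\,\Pi_0\ge c_0/t\), where \(c_0>0\) is absolute.

For small \(\epsilon\), \eqref{eq:W} now gives \(\E\,\Pi(t)\ge c_0/(2t)\). By \eqref{eq:second} and the Paley--Zygmund inequality,
\[
 \Pp\bigl(\Pi(t)\ge c_0/(4t)\bigr)\ge c_0',
\]
where \(c_0'>0\) does not depend on \(\epsilon\).

\emph{A short interval.} For all \(m\) with \(|m-t|\le\epsilon t\), we have \(|\Pi(m)-\Pi(t)|\le2\pi W\). Using \eqref{eq:W}, fix \(\epsilon\) so small that also \(\Pp(2\pi W\ge c_0/(4t))\le c_0'/2\). With probability at least \(c_0'/2\), every integer in \([t,(1+\epsilon)t]\) is then a possible value of \(Y\). Removing the conditioning, this happens with probability \(\gg1\), on an event determined by the colors \(0,\ldots,2K\).

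\emph{A long interval.} Independently, with probability \(\gg_C1\), at least \(\lceil2C/\epsilon\rceil\) copies of the last color lie in \(\mathcal U(\epsilon t/2)\). Each such copy \(p\) supplies a divisor \(pa_k\in(\epsilon t/2,\epsilon t]\) of \(gg'\). Discard the event that some prime above \(t^{4/5}\) has two copies, which has probability \(O(t^{-4/5})\). All the divisors that we have used are then distinct.

Start with the represented integers in \([t,(1+\epsilon)t]\), and adjoin the new divisors one at a time. Each is at most \(\lfloor\epsilon t\rfloor\), so it extends the represented interval by its own size without leaving a gap. The final interval contains \([t,Ct]\). The divisor \(p_0a_{k_0}\) lies in \((t/2,t]\).
\end{proof}

\begin{proof}[Proof of Theorem~B]
Every divisor of the random \(n\) is a divisor of \(H\) times the value of a selection. Therefore
\[
 \frac1t\sum_{d\mid n,\ d\le t}d\le\sum_{m\mid H}\sum_{j\ge0}2^{-j}N\Bigl(\frac t{m2^j}\Bigr),
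\]
where \(N(y)=0\) for \(y<1\). For \(1\le z\le t\), the inequality \(\log_22t\le\log_2(2t/z)\log_2(2z)\) gives
\[
 \Xi(t/z)\le\Xi(t)/\Xi(z)\ll z^{1/4}\,\Xi(t).
\]
Use the subadditivity of \(\min(1,x)\), condition on \(H\), and apply Proposition~\ref{prop:many} with \(r=2^j\). The density in (i) is
\[
 \ll\Xi(t)\,\E\sum_{m\mid H}\sum_{j\ge0}2^{-j/2}(m2^j)^{1/4}\ll\Xi(t),
\]
by \eqref{eq:H}.

For (ii) with \(t\) large, take \(b\) from Proposition~\ref{prop:rich}. The blocks through \(b\) contain only primes below \(t^{1/100}\). Thus \(g_b\) is independent of the product \(g'\) in Proposition~\ref{prop:completion}, and \(g_bg'\) divides \(n\). Multiplying the probabilities in the two propositions gives (ii). For the remaining bounded values of \(t\), the multiples of \(\lfloor Ct\rfloor!\) have both required properties.
\end{proof}

\begin{proof}[Proof of Theorem~A]
An integer that represents \(t\) satisfies the condition of Theorem~B(i). Together with part~(ii) at \(C=1\), this gives \(d_t\asymp\Xi(t)\). It follows that \(d_t(\log t)^{c}\) tends to zero for \(c\le\delta\) and to infinity for \(c>\delta\). This rules out \eqref{eq:erdos}.
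\end{proof}

\section{Comparison with the earlier bounds}\label{sec:earlier}

\subsection{Lower bounds}

Let \(\nu_t\) be the density of the integers that represent all of \(1,\ldots,t\). Pollack and Thompson \cite[Theorem~1.1]{pt} prove \(\nu_t\asymp1/\log t\) using the theory of practical numbers. Hughes \cite{hughes} records the consequence \(d_t\gg1/\log t\). He also shows that \(d_t-\nu_t\gg1/\log t\) on a set of \(t\) of density one. Theorem~A shows that \(d_t/\nu_t\to\infty\) along all integers, and Corollary~\ref{cor:proportions} gives the rate.

Fourier analysis of subset sums is an established method; see Alon and Freiman \cite{af} for dense sets. Our sets have only \(O(\log t)\) elements, and the decay comes from averaging over the dilations \(p_i\). That averaging is modeled on Kaufman's proof of the projection theorem \cite{kaufman}. Property (R3) controls the rational frequencies, which have no counterpart in the continuous problem.

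\subsection{Upper bounds}

A representation of \(t\) either uses a divisor in \((t/(\log t)^2,t]\) or uses at least \((\log t)^2\) divisors. By Markov's inequality, the second alternative has density \(O(1/\log t)\). Ford's theorem \cite[Theorem~1]{ford} bounds the first, giving
\[
 d_t\ll(\log t)^{-\delta}(\log\log t)^{\delta-3/2}.
\]
We claim no credit for this deduction.

To remove the factor \((\log\log t)^\delta\), one must use the fact that smaller divisors are needed in larger numbers. Ford, Gabdullin, and Pratt \cite[Theorem~1.1]{fgp} determine the order of the density of integers with at least \(r\) divisors in \((y,2y]\), for \(r\le(\log y)^{\log4-1-\epsilon}\). Their dependence on \(r\) is sharper than that of Proposition~\ref{prop:many}, and their theorem could replace it in the proof of Theorem~B(i). Their result concerns the number of divisors in an interval and does not address which sums are attained.

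\section{Further questions}

Theorem~A gives an order of magnitude and leaves open the correct asymptotic formula. For permutations with an invariant set of size \(k\), Green and Sawhney \cite{gs} find a factor periodic in \(\log_2k\). Is \(d_t/\Xi(t)\) asymptotic to a periodic function of \(\log_2\log t\)?

The first two rows of Table~\ref{tab:orders} have different exponents. What is the density of the integers that represent all of \([t^{1/2},t]\)?

Our completion uses many primes of size \(t^{1-O(1/10)}\), so the integers constructed exceed a large fixed power of \(t\). Does the number of \(n\le x\) representing \(t\) have order \(x\,\Xi(t)\) as soon as \(x\ge t^2\)?

\section{Disclosure of AI use}

This paper, including its proofs, was produced by an AI system. It has not been refereed or formally verified.

\begin{thebibliography}{99}
\bibitem{af} N. Alon and G. Freiman, On sums of subsets of a set of integers, \emph{Combinatorica} 8 (1988), 297--306.
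\bibitem{bloom} T. F. Bloom, Erd\H os Problem \#859, \url{https://www.erdosproblems.com/859}.
\bibitem{bf} B. B\"unz and B. Fisch, Multilinear Schwartz--Zippel mod \(N\) and lattice-based succinct arguments, in \emph{Theory of Cryptography (TCC 2023)}, Springer, 2023.
\bibitem{burnette} C. Burnette, Invariant subsets and invariable generation of Ewens random permutations and cyclations, arXiv preprint, November 2026.
\bibitem{efg} S. Eberhard, K. Ford, and B. Green, Permutations fixing a \(k\)-set, \emph{Int. Math. Res. Not.} 2016, 6713--6731.
\bibitem{erdos} P. Erd\H os, Some extremal problems in combinatorial number theory, in \emph{Mathematical Essays Dedicated to A. J. Macintyre}, Ohio Univ. Press, 1970, 123--133.
\bibitem{ford} K. Ford, The distribution of integers with a divisor in a given interval, \emph{Ann. of Math.} (2) 168 (2008), 367--433.
\bibitem{fgp} K. Ford, M. R. Gabdullin, and K. Pratt, Integers with many divisors in a dyadic interval, arXiv:2611.15534.
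\bibitem{gs} B. Green and M. Sawhney, The proportion of permutations fixing a \(k\)-set, arXiv:2604.28116.
\bibitem{hk} R. van der Hofstad and M. Keane, An elementary proof of the hitting time theorem, \emph{Amer. Math. Monthly} 115 (2008), 753--756.
\bibitem{hughes} S. D. Hughes, The density of sums of distinct divisors, arXiv:2609.25446.
\bibitem{kaufman} R. Kaufman, On Hausdorff dimension of projections, \emph{Mathematika} 15 (1968), 153--155.
\bibitem{mv} H. L. Montgomery and R. C. Vaughan, The large sieve, \emph{Mathematika} 20 (1973), 119--134.
\bibitem{pt} P. Pollack and L. Thompson, Practical pretenders, \emph{Publ. Math. Debrecen} 82 (2013); arXiv:1201.3168.
\end{thebibliography}
\end{document}
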